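\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{claim}{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title[Transitive lifts and rotation sets]{A short proof of Tal's theorem on transitive lifts and rotation sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a lift of a torus homeomorphism isotopic to the identity. Tal proved that if the forward orbit of some point accumulates on all integer translates of that point, then the origin is interior to the rotation set of $F$. We give a short proof with no case distinction. Apart from the convexity of the rotation set, it uses only point-set topology and the winding number.
\end{abstract}

\maketitle

\section{Introduction}

Let $F\colon\R^2\to\R^2$ be a lift of a homeomorphism of $\R^2/\Z^2$ isotopic to the identity. Its \emph{rotation set} $\rho(F)$ is the set of all limits of sequences
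\[
\frac{F^{n_i}(z_i)-z_i}{n_i},\qquad z_i\in\R^2,\quad n_i\to+\infty .
\]
Misiurewicz and Ziemian \cite{MZ} proved that $\rho(F)$ is convex. This is the only result from dynamics that our proof quotes. We write $\omega(x)$ for the $\omega$-limit set of $x$ under $F$.

\begin{theorem}[Tal \cite{Tal}]
If $x+\Z^2\subset\omega(x)$ for some $x\in\R^2$, then $(0,0)$ lies in the interior of $\rho(F)$.
\end{theorem}

The hypothesis is Tal's Property T. It holds in particular when $F$ is transitive. No smoothness or preservation of area is assumed.

\subsection*{Previous work}
Tal's proof, which builds on work with Addas-Zanata on the annulus \cite{AT}, is the only proof of the full statement that I know of. It studies unbounded invariant sets contained in half-planes. These sets were developed further in \cite{KT1,GKT1,Koc}. Guelman, Koropecki and Tal \cite{GKT2} proved a converse of the theorem for transitive torus homeomorphisms.

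If $\rho(F)$ is already known to have nonempty interior, the theorem also follows from the bounded deviation theorem of Le Calvez and Tal \cite{LT}, which rests on their forcing theory. Bounded deviation results cannot by themselves exclude $\rho(F)=\{0\}$: there are maps with this rotation set and with orbits that visit every fundamental domain \cite{KT2}.

\subsection*{What is new}
The contribution of this note is a simpler proof. From \cite{Tal} we keep the invariant sets in two opposite half-planes, the remark that a recurrent orbit visits only finitely many components of an invariant open set, and the idea of trapping the orbit behind a short segment. We replace the two main technical parts of that paper.

\begin{enumerate}
\item \emph{Existence of the invariant sets.} Tal constructs forward and backward invariant sets $B_\theta$ and $C_\theta$, identifies their limit sets, and proves that they drift at linear speed if the limit set is empty. We obtain the invariant sets directly, by taking the image of a half-plane at a time that maximizes a penalized displacement (Step 1).

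\item \emph{Incompatibility of the two sets.} This is the main lemma of \cite{Tal}. Its proof has two cases, according to whether the projections of the sets to the torus meet. Each case builds a bi-infinite separating curve. The first case also uses lattice vectors that approximate the boundary of the half-plane. The second uses the connectedness of the complements of the sets, a Janiszewski-type separation theorem, and Brouwer's theorem that a recurrent point forces a fixed point. We replace all of this by computing the winding number of one parallelogram (Step 3). That computation shows at once that the two sets do not touch in a certain small disc, that a segment between them cuts an invariant domain in two, and that each half meets its own image.
\end{enumerate}

Step 2 is the familiar grid argument (compare \cite{Tal,GKT1,GKT2}), with a count of components in place of Tal's explicit construction of arcs. Step 4 is a short form of Tal's concluding argument. All four steps are proved in full.

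\section{The proof}

The map $F$ commutes with integer translations, so $F^n-\mathrm{id}$ is periodic, and hence bounded, for each $n\in\Z$. A set $A$ is \emph{invariant} if $F(A)=A$. Conjugating by a translation, we may assume that $x=0$. The hypothesis becomes:
\begin{itemize}
\item[(T)] \emph{The forward orbit of $0$ visits every neighbourhood of every point of $\Z^2$ infinitely often.}
\end{itemize}
In particular $F(0)\ne0$. Fix a closed round disc $D$ centred at $0$, of positive radius at most $1$, with $F(D)\cap D=\emptyset$.

Suppose, for a contradiction, that $0$ is not interior to $\rho(F)$. By convexity there is a unit vector $e$ such that the \emph{height} $h(z)=\langle z,e\rangle$ satisfies $h\le0$ on $\rho(F)$.

\subsection*{Two observations}
Call $A\subset\R^2$ \emph{anchored} if $A\cup\{\infty\}$ is connected in the sphere $S^2=\R^2\cup\{\infty\}$. Unbounded connected sets are anchored. So are unions and closures of anchored sets, and their images under homeomorphisms of the plane.

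\begin{itemize}
\item[(A)] \emph{A loop that misses an anchored set has winding number $0$ about each point of that set.}
\end{itemize}
Indeed, the winding number, extended by $0$ at $\infty$, is locally constant on the complement of the loop in $S^2$.

\begin{itemize}
\item[(B)] \emph{If an invariant open set contains $0$, then only finitely many of its components meet $\Z^2$.}
\end{itemize}
Indeed, $F$ permutes the components. By (T) the component of $0$ is periodic, so the orbit of $0$ visits only finitely many components. By (T) again, it visits every component that meets $\Z^2$.

\subsection*{The invariant sets}
For a sign $s\in\{+,-\}$ and $t\in\R$, put
\[
U^s_t=\bigcup_{n\in\Z}F^n(\{sh>t\}),
\]
and let $K^s_t$ be the largest anchored set disjoint from $U^s_t$, that is, the union of all such sets.

The set $U^s_t$ is open and invariant. It contains $\Z^2$, since by (T) the height is unbounded above and below on the orbit of each lattice point. It is connected, since each $F^n-\mathrm{id}$ is bounded and so each $F^n(\{sh>t\})$ meets the half-plane $\{sh>t\}$. By maximality, $K^s_t$ is closed and invariant, and it increases with $t$. For $u\in\Z^2$ we have
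\begin{equation}\label{shift}
U^s_t+u=U^s_{t+sh(u)},\qquad K^s_t+u=K^s_{t+sh(u)}.
\end{equation}

\subsection*{Step 1. The sets $K^+_2$ and $K^-_2$ are nonempty}
For $n\ge0$ let
\[
M_n=\max_{z\in\R^2}h(F^n(z)-z).
\]
We have $\limsup M_n/n\le0$ because $h\le0$ on $\rho(F)$, and $\sup M_n=+\infty$ by (T). By the first fact, for each $\eps>0$ the sequence $M_n-\eps n$ attains its maximum, say at $k=k(\eps)$. Since $M_k\ge M_n-\eps n$ for all $n$, the second fact gives $k(\eps)\to\infty$ as $\eps\to0$. Maximality says that
\[
M_{k+j}\le M_k+\eps j\qquad\text{for all } j\ge-k .
\]

Choose $z_\eps$ at which the maximum $M_k$ is attained. After an integer translation, $F^k(z_\eps)\in[0,1]^2$. The set $P_\eps=F^k(\{h\le h(z_\eps)\})$ is anchored and meets $[0,1]^2$. For $w\in P_\eps$ and $j\ge-k$,
\begin{equation}\label{bound}
h(F^j(w))\le h(z_\eps)+M_{k+j}\le h(F^k(z_\eps))+\eps j\le 2+\eps j .
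\end{equation}
Now let
\[
P=\bigcap_{\delta>0}\ \overline{\bigcup_{0<\eps<\delta}P_\eps}.
\]
Then $P\cup\{\infty\}$ is a nested intersection of compact connected subsets of $S^2$, each meeting $[0,1]^2$. So $P$ is anchored and nonempty. Letting $\eps\to0$ in \eqref{bound} with $j$ fixed gives $h\circ F^j\le2$ on $P$, for every $j\in\Z$. Hence $P\subset K^+_2$.

Replacing $(F,h)$ by $(F^{-1},-h)$ does not change the numbers $M_n$, so the same argument gives $K^-_2\ne\emptyset$.

\subsection*{Step 2. For large $t$, both $K^+_t$ and $K^-_t$ meet $D$}
Fix $s$ and let $Z$ be the closure of $\bigcup_tK^s_t$. It suffices to show that $0\in Z$. The set $Z$ is nonempty, anchored and invariant, and by \eqref{shift} it is preserved by integer translations.

Suppose that $0\notin Z$, and let $V$ be the component of $\R^2\setminus Z$ containing $0$. By (B), $V$ has only finitely many distinct integer translates. So it is preserved by $m\Z^2$ for some $m\ge1$. Choose paths in $V$ from $0$ to $(m,0)$ and from $0$ to $(0,m)$. Divide the boundary of the square $[-Nm,Nm]^2$ into edges of length $m$, and replace each edge by the corresponding translate of one of the two paths. This gives a loop in $V$, and it moves points by a distance bounded independently of $N$. For large $N$ the loop therefore winds once about a given point of $Z$, contrary to (A).

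\subsection*{Step 3. A segment that paths must cross}
Let $\Sigma=\{u\in\Z^2:|h(u)|\le1\}$. This set is infinite, since every point of the line $\{h=0\}$ is within distance $1$ of $\Z^2$. By Step 2 and \eqref{shift}, we can fix $R\ge2$ such that both $K^+_R$ and $K^-_R$ meet $D+v$ for every $v\in\Sigma$. Put
\[
O=\R^2\setminus(K^+_R\cup K^-_R).
\]
This is an invariant open set containing $\Z^2$.

Let $p=(R+2)e$. For each sign $s$, the connected open set $U^s_{R+1}$ contains $0$, $F(0)$ and $sp$. For $y\in\{0,F(0)\}$, choose a path $\beta^s_y$ in $U^s_{R+1}$ from $y$ to $sp$. Let $B$ be a round disc centred at $0$ that contains these four paths.

By (B), infinitely many points of $\Sigma$ lie in one component $W$ of $O$ and in one class modulo $2\Z^2$. Choose two of them, $u$ and $u'$, so far apart that their midpoint $v\in\Sigma$ satisfies
\begin{equation}\label{far}
(D+v)\cap\big((B+u)\cup(B+u')\big)=\emptyset .
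\end{equation}
Choose $a^+\in K^+_R\cap(D+v)$ and $a^-\in K^-_R\cap(D+v)$ at minimal distance from each other. Let $\sigma$ be the segment $[a^+,a^-]$ without its endpoints; for now we allow $a^+=a^-$, in which case $\sigma$ is empty. By minimality $\sigma\subset O$. Since $\sigma\subset D+v$, we also have $F(\sigma)\cap\sigma=\emptyset$.

\begin{claim}
Every path in $O$ from $\{u,F(u)\}$ to $\{u',F(u')\}$ meets $\sigma$.
\end{claim}

\begin{proof}
Suppose that a path $\alpha$ in $O\setminus\sigma$ goes from $u+y$ to $u'+y'$, where $y,y'\in\{0,F(0)\}$. We close it up in two ways, from above and from below. For each sign $s$, let $\gamma^s$ be the path
\[
u'+y'\ \longrightarrow\ u'+sp\ \longrightarrow\ u+sp\ \longrightarrow\ u+y
\]
that follows $\beta^s_{y'}+u'$, then a straight segment, then $\beta^s_y+u$ backwards. The first and last pieces lie in $U^s_R$ by \eqref{shift}, and they miss $D+v$ by \eqref{far}. On the middle piece $sh\ge R+1\ge3$, whereas $|h|\le2$ on $D+v$. So all of $\gamma^s$ lies in $U^s_R$ and misses $D+v$.

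The loop $\alpha\gamma^s$ therefore misses the anchored set $K^s_R\cup[a^+,a^-]$. By (A), its winding number about $a^+$ is $0$, for both signs $s$. Subtracting, we find that the loop $\gamma^+(\gamma^-)^{-1}$ has winding number $0$ about $a^+$. As this loop misses $D+v$, it also has winding number $0$ about $v$.

Now straighten the two ends of this loop inside the convex sets $B+u$ and $B+u'$, which do not contain $v$. The result is the boundary of the parallelogram with vertices $u\pm p$ and $u'\pm p$. The parallelogram is nondegenerate, because $|h(u-u')|\le2<\|u-u'\|$, and its centre is $v$. So the winding number about $v$ is $\pm1$, a contradiction.
\end{proof}

\subsection*{Step 4. The orbit of $0$ is trapped}
The component $W$ of $O$ contains $u$ and $u'$, and the component $F(W)$ contains $F(u)$ and $F(u')$. Both are path connected, so by the Claim both meet the connected set $\sigma\subset O$. Hence
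\[
\emptyset\ne\sigma\subset W=F(W).
\]

The endpoints of $\sigma$ are outside $W$, so $W\setminus\sigma$ is open. It has at most two components. Indeed, since $W$ is connected, each component accumulates on a point of $\sigma$, and so contains one of the two sides of a thin neighbourhood of $\sigma$ in $W$.

By \eqref{far}, the four points $u,F(u),u',F(u')$ lie in $W\setminus\sigma$. By the Claim, neither of the first two shares a component with either of the last two. So there are exactly two components,
\[
\Omega\supset\{u,F(u)\}\qquad\text{and}\qquad\Omega'\supset\{u',F(u')\}.
\]
The connected set $F(\sigma)\subset W\setminus\sigma$ misses one of them, and by symmetry we may assume that it misses $\Omega$. Then $F^{-1}(\Omega)$ is a connected subset of $W\setminus\sigma$ containing $u$. Therefore
\[
F^{-1}(\Omega)\subset\Omega .
\]
By (T), $F^n(0)\in\Omega$ for arbitrarily large $n$, and hence for all $n$. So the orbit of $0$ never visits the neighbourhood $\Omega'$ of the lattice point $u'$. This contradicts (T) and proves the theorem. \qed

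\end{document}
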